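\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\journal{arXiv}

\begin{document}
\begin{frontmatter}

\title{Exact Lyapunov dimension formula for the Chen and Lu systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Lyapunov dimension of the global attractor of the classical Lorenz
system is known to coincide with the local dimension at the origin.
Leonov, Kuznetsov, Korzhemanova and Kusakin \cite{LKKK-2015} showed that
the available estimates do not reach the classical parameters of the Chen
and Lu systems, and the dimension formula for these systems has remained
an open problem.

In the present work this problem is solved. The formula is proved for an
explicit domain of parameters of the generalized Lorenz system. For the
classical parameters, the global attractors of the Chen and Lu systems have
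Lyapunov dimensions $(64-\sqrt{61})/21$ and $89/36$, and every compact
invariant set that does not contain the origin has smaller dimension.
The proof is analytical: it combines a localization of the attractor with
a metric that depends on the state. It is also shown that for some other
parameters of the Lu system the formula is false.
\end{abstract}

\begin{keyword}
Lorenz-like system, Chen system, Lu system, global attractor,
Lyapunov dimension, Lyapunov exponents, Leonov method.
\end{keyword}

\end{frontmatter}

\section{Introduction}
Consider the generalized Lorenz system
\begin{equation}\label{sys}
 \left\{
 \begin{aligned}
 &\dot x= a(y-x)\\
 &\dot y= cx+dy-xz\\
 &\dot z=-bz+xy,
 \end{aligned}
 \right.
\end{equation}
where $a>0$, $b>0$ and $c+d>0$ throughout. It contains the Lorenz system
($d=-1$), the Chen system \cite{ChenU-1999} ($c=d-a$) and the Lu system
\cite{LuChen-2002} ($c=0$). For the global attractor $K$ of the Lorenz
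system the formula
\begin{equation}\label{formula}
 \dim_L K = 3-\frac{2(a+b-d)}{a-d+\sqrt{(a+d)^2+4ac}}
\end{equation}
is due to Leonov \cite{Leonov-2002}. Its domain of validity was enlarged in
\cite{LKKK-2016,Leonov-2016}, and the case $d=0$ was treated in
\cite{ChenY-2013,LKKK-Yang}. In the Chen and Lu systems $d>0$. An estimate
for this case was stated in \cite{ChenY-2013}, but a gap in its proof was
found in \cite{LKKK-2015}, where the following corrected result is given.

\begin{theorem}[\cite{LKKK-2015}]\label{th:old}
Let $d>0$, $a-d+b\ge0$, $c>(b-d)(1+b/a)$ and $ac+(a-b)(b+d)>0$. Put
$\rho^2=a^2/(ac+(a-b)(b+d))$. Assume that for some $\gamma$
\[
 G(\gamma):=-d(2a+b+\gamma)^2+8abd+4\gamma ab>0,
\]
\[
 4bG(\gamma)\Big(\frac{\rho^2}{4b}+\frac{\rho^2(a+b+d)^2}{4a^2(c+d)}
 -\frac{a}{b(c+d)}\Big)+\rho^2(b+d)(2a-b+\gamma)^2<0 .
\]
Then \eqref{formula} holds for each bounded invariant set $K$ containing
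the origin.
\end{theorem}

Since $\max_\gamma G(\gamma)=4ab(a-d)(b-2d)/d$, for $d<a$ this theorem
requires $b>2d$ and hence $c>0$. Thus it gives the formula for no Chen or
Lu system with $d<a$, and in particular not for the classical ones.
Their dimension is posed as an open problem in \cite{LKKK-2015}, and the
formula for the Chen system is still listed as open in the survey
\cite{Chen-survey}. The present work is devoted to a proof of
\eqref{formula} in a domain of parameters that includes both classical
systems.

\section{Lyapunov dimension formula for the generalized Lorenz system}
Let $\varphi^t$ be the shift along the solutions of \eqref{sys}, and let
$K$ be a nonempty compact invariant set: $\varphi^t(K)=K$ for $t\ge0$.
Denote by $\sigma_1\ge\sigma_2\ge\sigma_3>0$ the singular values of the
fundamental matrix $D\varphi^t({\rm x})$, ${\rm x}\in K$. For
$j\in\{0,1,2\}$ and $p\in[0,1]$ put
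$\Pi_{j+p}(t,{\rm x})=\sigma_1\cdots\sigma_j\,\sigma_{j+1}^{p}$.

\begin{definition}[see \cite{Kuznetsov-2016}]
The finite-time local Lyapunov dimension and the Lyapunov dimension of $K$
are the numbers
\begin{gather*}
 \dim_L(t,{\rm x})=\max\{n\in[0,3]:\ \Pi_n(t,{\rm x})\ge1\},\\
 \dim_LK=\inf_{t>0}\,\sup_{{\rm x}\in K}\dim_L(t,{\rm x}).
\end{gather*}
\end{definition}

The first number is the Kaplan--Yorke expression in the finite-time
exponents $t^{-1}\ln\sigma_i$. The second is an upper bound for the
Hausdorff dimension of $K$.\footnote{Our upper estimates hold for all large
$t$ and our lower estimates for all $t>0$. Hence the results are also valid
for the definition
$\sup_{{\rm x}\in K}\limsup_{t\to\infty}\dim_L(t,{\rm x})$ used in
\cite{LKKK-2016}. In \cite{LKKK-2015} the upper limit is taken in each
exponent separately. Our estimates apply to that local dimension at every
point where the exponents exist as limits.}

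Introduce the notation
\begin{equation}\label{notation}
 \lambda=a-d,\quad R=a(c+d),\quad \beta=2a-b,\quad
 \mu=\frac{\lambda+\sqrt{\lambda^2+4R}}{2}.
\end{equation}
The number $\mu$ is the only positive root of
\[
 P(\Lambda)=\Lambda^2-\lambda\Lambda-R=(\Lambda-a)(\Lambda+d)-ac.
\]
The eigenvalues at the origin are $\mu-\lambda$, $-b$, $-\mu$, and the
right-hand side of \eqref{formula} equals $3-(\lambda+b)/\mu$. The
divergence of \eqref{sys} is the constant $-(\lambda+b)$. As is well known,
this reduces the problem to an estimate of $\sigma_3$.

\begin{lemma}\label{lem:dim}
Let $\lambda+b>0$.
\begin{enumerate}
\item If $m>0$, $c_0>0$ and $\sigma_3(t,{\rm x})\ge c_0e^{-mt}$ for all
$t\ge0$, ${\rm x}\in K$, then $\dim_LK\le\max\{2,\,3-(\lambda+b)/m\}$.
\item If $K$ contains an equilibrium with a real eigenvalue
$-m<-(\lambda+b)$, then $\dim_LK\ge3-(\lambda+b)/m$.
\end{enumerate}
\end{lemma}
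\begin{proof}
Liouville's formula gives $\Pi_{2+p}=e^{-(\lambda+b)t}\sigma_3^{\,p-1}$.
In the first case $\Pi_{2+p}\to0$ uniformly on $K$ as $t\to\infty$ whenever
$(1-p)m<\lambda+b$. Since $\ln\Pi_n$ is concave in $n$ and vanishes at
$n=0$, the inequality $\Pi_{2+p}<1$ implies $\dim_L(t,{\rm x})<2+p$.
In the second case $\sigma_3\le e^{-mt}$ at the equilibrium, so that
$\Pi_{2+p}\ge1$ there for $p=1-(\lambda+b)/m$ and all $t>0$.
\end{proof}

By the global attractor we mean the compact invariant set that attracts
all bounded sets. It contains every compact invariant set. Our main result
is as follows.

\begin{theorem}\label{th:main}
Suppose that $a\ge4b$ and that one of the following conditions holds:
\begin{itemize}
\item[{\rm(a)}] $a-d\ge b$;
\item[{\rm(b)}] $a-d\ge b/2$ and $\mu\ge d$.
\end{itemize}
Then system \eqref{sys} has a global attractor $\mathcal A$, and the
following is true for every nonempty compact invariant set $K$.
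\begin{enumerate}
\item One has the estimate
\begin{equation}\label{estimate}
 \dim_LK\le\max\Big\{2,\ 3-\frac{a+b-d}{\max\{\mu,6b\}}\Big\}.
\end{equation}
\item If
\begin{equation}\label{cond}
 \mu\ge6b,\qquad \mu>a+b-d,
\end{equation}
then \eqref{formula} holds if and only if $K$ contains the origin.
In particular,
\[
 \dim_L\mathcal A=3-\frac{2(a+b-d)}{a-d+\sqrt{(a+d)^2+4ac}} .
\]
\end{enumerate}
\end{theorem}

The second inequality in \eqref{cond} says that the dimension at the origin
exceeds two. It is the condition $c>(b-d)(1+b/a)$ of Theorem~\ref{th:old}.
The first is equivalent to $a(c+d)\ge6b(6b-a+d)$. We do not claim that the
domain of Theorem~\ref{th:main} contains that of Theorem~\ref{th:old}.

The proof is given in the Appendix. It uses the variables
\begin{equation}\label{change}
 X=\frac{x}{\sqrt2},\qquad Y=\frac{a(y-x)}{\sqrt2},\qquad
 u=az-\frac{x^2}{2},
\end{equation}
in which \eqref{sys} takes the known form (see, e.g.,
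\cite{BelykhB-2026,Chen-survey})
\begin{equation}\label{osc}
 \dot X=Y,\qquad \dot Y=-\lambda Y+(R-u-X^2)X,\qquad
 \dot u=-bu+\beta X^2 .
\end{equation}
We first bound $X^2$ and $u$ on the attractor. Then a tangent vector
$(\xi,\dot\xi,\zeta)$ of \eqref{osc} is measured by a quadratic form
\[
 e^{2\vartheta(u)}\Big(\frac{(\dot\xi+\lambda\xi/2)^2}{\omega(u)}
 +\omega(u)\,\xi^2+\frac{\zeta^2}{2\beta}\Big).
\]
The Lyapunov-type function $\vartheta$ is the device introduced by Leonov
\cite{Leonov-1991}. In \cite{ChenY-2013,LKKK-2015} it is a polynomial and is
combined with a constant matrix. Here the shape of the form varies as well:
$\omega(u)$ grows like $\sqrt u$, the frequency of the oscillator in
\eqref{osc} for large $u$. The general idea of using variable metrics is
not new; see \cite{NoackR-1996,Anikushin-2023} and, for computational
bounds of the dimension, \cite{ParkerG-2025}. Nor is the boundedness of
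solutions claimed as a new result: for the Chen system it was proved by
Barboza and Chen \cite{BarbozaC-2011}. We derive the localization in full
because the proof needs explicit constants.

A lower bound on $\mu/b$ cannot be omitted from \eqref{cond}.

\begin{theorem}\label{th:false}
Suppose that $0<a+b-d<\mu<3ab/(a+b)$. Then for every compact invariant set
$K$ containing a nonzero equilibrium, $\dim_LK$ is strictly greater than
the right-hand side of \eqref{formula}.
\end{theorem}
\begin{proof}
At the nonzero equilibria of \eqref{osc} we have $X^2=bR/(2a)$ and
$u=R-X^2$. The characteristic polynomial there is
\[
 \chi(\Lambda)=\Big(\Lambda^2+\lambda\Lambda+\frac{bR}{a}\Big)(\Lambda+b)
 +\frac{\beta bR}{a}.
\]
From $\mu^2-\lambda\mu=R$ we get
$\chi(-\mu)=\frac Ra\big(3ab-\mu(a+b)\big)>0$. Hence $\chi$ has a real root
less than $-\mu$, and Lemma~\ref{lem:dim} applies.
\end{proof}

For example, fix $\mu\in(2,3)$, take $b=1$, $d=a-1$, and choose $c$ so that
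$R=\mu(\mu-1)$. For large $a$ Theorem~\ref{th:false} applies, while all
assumptions of Theorem~\ref{th:main} except $\mu\ge6b$ are satisfied.
Thus the constant $6$ in \eqref{cond} cannot be replaced by any number less
than $3$. The best constant is not determined here.

\section{Lyapunov dimension formula for the Chen and Lu systems}
For these two systems the assumptions $a\ge4b$ and $\mu\ge d$ follow from
the others.

\begin{theorem}\label{th:ChenLu}
Suppose that $d\le a-b/2$.
\begin{enumerate}
\item If $d>b$ and $a\ge6b$, then for the global attractor of the Lu system
\[
 \dim_L\mathcal A=2+\frac{d-b}{a}.
\]
\item If $a(2d-a)>b(a+b-d)$ and $a(2d-a)\ge6b(6b-a+d)$, then for the global
attractor of the Chen system
\[
 \dim_L\mathcal A=3-\frac{2(a+b-d)}{a-d+\sqrt{d^2+6ad-3a^2}} .
\]
\end{enumerate}
In both cases every compact invariant set that does not contain the origin
has strictly smaller Lyapunov dimension.
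\end{theorem}
\begin{proof}
For the Lu system $\mu=a$. For the Chen system
$P(d)=-\lambda(2d-a)<0$ and $P(a)=a\lambda>0$, so $d<\mu<a$. In each case
the stated inequalities are equivalent to \eqref{cond}. Hence
$a\ge\mu\ge6b$, and Theorem~\ref{th:main} applies with condition (b).
\end{proof}

The classical parameters of the Lu system are $(a,b,d)=(36,3,20)$. They
satisfy the assumptions, and
\[
 \dim_L\mathcal A_{\rm Lu}=\frac{89}{36}=2.4722\ldots
\]
For the classical Chen system $(a,b,d)=(35,3,28)$ the two inequalities read
$735>30$ and $735\ge198$. Here $\mu=\frac72(1+\sqrt{61})$, and
\[
 \dim_L\mathcal A_{\rm Chen}=\frac{64-\sqrt{61}}{21}=2.6757\ldots
\]
As for the Lorenz system, these values refer to the global attractors.
A local attractor, self-excited or hidden, has the same dimension if it
contains the origin and a smaller one otherwise.

Consider also the unified system \cite{LuCCC-2002}, which joins the Lorenz
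system ($\alpha=0$) to the Chen system ($\alpha=1$):
\[
 a=25\alpha+10,\quad b=\frac{\alpha+8}{3},\quad c=28-35\alpha,\quad
 d=29\alpha-1 .
\]
For $\alpha\in[0,1]$ we have $b\le3$, $7\le\lambda\le11$ and $R\ge210$.
Therefore $P(18)<0$, so $\mu>18$, and conditions (a) and \eqref{cond} hold.
The inequality $a\ge4b$ means $\alpha\ge2/71$. Thus \eqref{formula} is valid
for the global attractor for all $\alpha\in[2/71,1]$, and in particular for
every member of the family with $d\ge0$.

On the other hand, by Theorem~\ref{th:false} the formula fails for the Lu
system when $a/2<b<d\le a-b/2$, for example at $(a,b,d)=(10,6,7)$. The
global attractor exists for these parameters by Lemma~\ref{lem:loc1} below.

\section*{Appendix. Proof of Theorem \ref{th:main}}
The map \eqref{change} is a diffeomorphism of $\mathbb R^3$. On a compact
invariant set it changes $\sigma_3$ by a factor bounded away from zero and
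infinity, so we may work with \eqref{osc}. Put $s=X^2$.

We shall repeatedly use the following identity. If $f$ is a $C^1$ function
and $\gamma>0$, then along a trajectory lying in a compact invariant set
\begin{equation}\label{past}
 f|_{t=0}=\int_{-\infty}^0e^{\gamma t}(\dot f+\gamma f)\,dt .
\end{equation}
Taking $f=u$ and $\gamma=b$, we see that on a compact invariant set $K$
\begin{equation}\label{ubound}
 0\le bu\le\beta\max_Ks .
\end{equation}
Moreover, $u=0$ forces $X\equiv0$ for $t\le0$, so $u$ vanishes on $K$ only
at the origin.

\bigskip
\noindent\textbf{I. Localization of the attractor.}

\begin{lemma}\label{lem:loc1}
Let $\beta>0$ and $2\lambda\ge b$. Then \eqref{osc} has a global attractor
$\mathcal A$, and $s\le2R$ on $\mathcal A$.
\end{lemma}
\begin{proof}
For $M>2R$ put
\[
 E_M=Y^2-(M-s)\Big(u-R+\frac{M+s}{2}\Big).
\]
Then $\dot E_M=-2\lambda Y^2-(M-s)(\beta s-bu)$, whence
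\begin{equation}\label{EM}
 \dot E_M+bE_M=-(2\lambda-b)Y^2-(M-s)\Big(\beta s+\frac b2(M+s-2R)\Big).
\end{equation}
The right-hand side is nonpositive for $s\le M$ and negative for $s<M$.

Any bounded set lies in $\{s<M,\ E_M<0\}$ for large $M$. By \eqref{EM}, the
inequality $E_M<0$ persists as long as $s\le M$, whereas $s=M$ would give
$E_M=Y^2\ge0$. So both inequalities persist. The third equation of
\eqref{osc} then bounds $u$, and $E_M<0$ bounds $Y$. Hence solutions exist
for all $t\ge0$, and the forward orbit of a bounded set is bounded.

Let $K$ be a compact invariant set, and suppose that $M=\max_Ks>2R$. Take a
trajectory in $K$ with $s=M$ at $t=0$. At this moment $E_M\ge0$, so
\eqref{past} and \eqref{EM} give $s\equiv M$ for $t\le0$. Then $Y\equiv0$
and $u\equiv R-M<0$ for $t\le 0$, contrary to \eqref{ubound}. Thus
$s\le2R$ on $K$.

It follows that $0\le bu\le2\beta R$ and, by \eqref{past}, $E_{3R}\le0$ on
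$K$. So all compact invariant sets lie in one bounded set. The closure
$\mathcal A$ of their union is compact and invariant. It contains the limit
set of every bounded set and is therefore the global attractor.
\end{proof}

For large $\beta$ a second bound is needed.

\begin{lemma}\label{lem:loc2}
Let $\beta>0$ and $\lambda\ge b$. Then $\beta s\le3R(\sqrt{2R}+b)$ on
$\mathcal A$.
\end{lemma}
\begin{proof}
Fix $\varepsilon>0$ and put $L=3(R+\varepsilon)$, $v=(u+\varepsilon)/L$.
On $\mathcal A$ we have $v>0$. Let $g(v)=2v-v^2$ for $0\le v\le1$ and
$g(v)=1$ for $v\ge1$. This is a concave nondecreasing $C^1$ function.
Define
\[
 M=\max_{\mathcal A}\frac{s}{g(v)},\qquad H(u)=Mg(v),\qquad
 F(u)=\int_{-\varepsilon}^uH(u')\,du' .
\]
Then $s\le H(u)\le M$ on $\mathcal A$. Since $\varepsilon$ is arbitrary, it
suffices to derive a contradiction from the inequality
$\beta M>L(\sqrt{2L/3}+b)$. Assume it. For $v<1$ we have $v\le g$, and
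therefore
\begin{equation}\label{speed}
 \beta H-bu\ge(\beta M-bL)g>L\sqrt{2L/3}\;g .
\end{equation}

Put
\[
 \Phi(s,u)=F+(R-u)s+\frac{H^2-s^2}{2},\qquad T=Y^2-\Phi(s,u).
\]
Differentiation along \eqref{osc} gives $\dot T+2\lambda T=-\Psi(s,u)$,
where
\[
 \Psi(s,u)=2\lambda\Phi(s,u)+(H+HH'-s)(\beta s-bu).
\]
The function $\Psi$ is concave in $s$. We check its sign at $s=0$ and at
$s=H$. Since $H$ is concave and $H(-\varepsilon)=0$, we have
$2F\ge(u+\varepsilon)H$ and $H\ge(u+\varepsilon)H'$. Together with
$\lambda\ge b$ this yields
\[
 \Psi(0,u)=\lambda(2F+H^2)-bu(H+HH')\ge b\varepsilon(H+HH')>0 .
\]
Next, $R-u=L(1-3v)/3$, and so
\begin{equation}\label{PhiH}
 \Phi(H,u)=F+(R-u)H=
 \begin{cases}\frac23MLv(1-v)^2,&v<1,\\[2pt] 0,&v\ge1.\end{cases}
\end{equation}
By \eqref{speed}, \eqref{PhiH} and $H'=0$ for $v\ge1$, we get
$\Psi(H,u)\ge0$. Hence on $\mathcal A$ we have $\Psi\ge0$, with strict
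inequality where $s<H(u)$. By \eqref{past}, $T\le0$ on $\mathcal A$.

Consider any point of $\mathcal A$ at which $s=H(u)$. Along its trajectory
the function $s-H(u)$ has a maximum at this point, so
$2XY=H'(\beta H-bu)$. If $v<1$, then \eqref{speed} gives
\[
 2XY>2M(1-v)\,g\,\sqrt{2L/3},
\]
while $T\le0$ and \eqref{PhiH} give
\[
 2|XY|\le2\sqrt{H\,\Phi(H,u)}=2M(1-v)\sqrt{gv}\,\sqrt{2L/3}.
\]
This is impossible because $v\le g$. Thus $v\ge1$ at every such point.

By the definition of $M$, there is a trajectory in $\mathcal A$ with
$s=H(u)$ at $t=0$. At this moment $v\ge1$ and $T=Y^2\ge0$. By \eqref{past},
$\Psi\equiv0$ for $t\le0$. Hence $s\equiv H(u)$, $v\ge1$ and $s\equiv M$ for
$t\le0$. Then $Y\equiv0$ and $u\equiv R-M<R$, which contradicts $v\ge1$.
\end{proof}

\bigskip
\noindent\textbf{II. Normalization.}
Assume now the hypotheses of Theorem~\ref{th:main}. Then $\beta\ge7b$ and
$2\lambda\ge b$, so $\mathcal A$ exists. Put
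\[
 m=\max\{\mu,6b\},\qquad \nu=m-b,\qquad \eta=P(m)\ge0 .
\]
Under \eqref{cond} we have $m=\mu$ and $\eta=0$.

Dividing $x,y,z$ by $k>0$ and multiplying time by $k$ divides $a,b,c,d$ by
$k$. It changes neither the hypotheses nor the conclusions. Taking
$k=m-\lambda/2>0$, we may assume that
\[
 m=1+\frac\lambda2,\qquad\text{and hence}\qquad
 R+\eta=1-\frac{\lambda^2}{4}.
\]
Then $0<\lambda<2$ and $1<m<2$. Since $6b\le m$,
\begin{equation}\label{par}
 b<\frac13,\qquad \nu\ge5b,\qquad \frac56<\nu<2-b .
\end{equation}
Put $\bar u=u+\eta$ and $\bar s=s+b\eta/\beta$, so that
$\dot{\bar u}=\beta\bar s-b\bar u$. On $\mathcal A$ we have
\begin{equation}\label{box}
 0\le s\le\bar s\le2,\qquad 0\le b\bar u\le2\beta,\qquad
 b\bar u\le3(\sqrt2+b).
\end{equation}
Indeed, the first two bounds follow from Lemma~\ref{lem:loc1},
\eqref{ubound} and $R+\eta<1$. If $\lambda\ge b$, the third follows in the
same way from Lemma~\ref{lem:loc2}. If $\lambda<b$, then condition (b)
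holds, and $a=d+\lambda\le m+\lambda<1+3b/2$. Also $6b\le m<1+b/2$, so
$b<2/11$. Hence $2\beta<4+4b<3(\sqrt2+b)$, and the third bound follows from
the second.

\bigskip
\noindent\textbf{III. Choice of the metric.}
Define $\tau\ge0$, $\omega$, $r\ge0$ and $\delta$ by
\[
 \tau(\tau+3)=\bar u,\qquad \omega=1+\tau,\qquad
 r=\frac{\beta\bar s}{b(\tau+3)},\qquad \delta=r-\tau .
\]
Along trajectories in $\mathcal A$
\begin{equation}\label{omegadot}
 \dot\omega=\dot\tau=\frac{b(\tau+3)}{2\tau+3}\,\delta .
\end{equation}
Introduce the continuous function
\[
 \theta(\tau)=\min\Big\{\frac{3\nu\omega}{3\tau+2\nu\omega},\
 \frac{\tau+2}{2\tau}\Big\}\quad(\tau>0),\qquad \theta(0)=\frac32,
\]
and let $\vartheta(\tau)$ be a primitive of
$(2\tau+3)\theta/\big(b(\tau+3)\omega\big)$. By \eqref{omegadot},
$\omega\dot\vartheta=\theta\delta$.

\begin{lemma}\label{lem:theta}
Let $q=\theta\,(3\tau/2+\nu\omega)$. Then on $\mathcal A$
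\[
 \theta\ge\frac{\tau+2}{2\omega}>\frac12,\qquad
 b(\tau+3)\,\omega\le q\le\frac32\nu\omega .
\]
\end{lemma}
\begin{proof}
Since $\nu>5/6$, the first term in the minimum is at least
$15\omega/(28\tau+10)$, and
\[
 30\omega^2-(\tau+2)(28\tau+10)=2\tau^2-6\tau+10>0 .
\]
The second term also exceeds $(\tau+2)/(2\omega)$. This proves the bound
for $\theta$. The upper bound for $q$ is immediate from the definition of
$\theta$. The lower bound follows from the two inequalities
\begin{equation}\label{two}
 b(\tau+3)\le\frac32\nu,\qquad
 2b\tau(\tau+3)\le(\tau+2)\Big(\nu+\frac{3\tau}{2\omega}\Big),
\end{equation}
one for each term in the minimum. We verify them using \eqref{par} and
\eqref{box}.

For $\tau\le9/2$ the first inequality follows from $\nu\ge5b$. For
$\tau>9/2$,
\[
 b(\tau+3)=\frac{b\bar u}{\tau}<\frac29(3\sqrt2+1)<\frac54<\frac32\nu .
\]
For $\tau\le3$ we have $2\tau(\tau+3)\le5(\tau+2)+4\tau$. So the left-hand
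side of the second inequality is at most $\nu(\tau+2)+4\tau/3$, which does
not exceed its right-hand side. For $\tau\ge3$ the right-hand side is at
least
\[
 5\nu+\frac{45}{8}\ge6b+\frac{19}{5}\nu+\frac{45}{8}
 >6b+\frac{211}{24}>6b+6\sqrt2\ge2b\bar u .
\]
This proves \eqref{two}.
\end{proof}

Let $(\xi,\dot\xi,\zeta)$ be a solution of the linearization of \eqref{osc}
along a trajectory in $\mathcal A$, and put $w=\dot\xi+\lambda\xi/2$. Since
$\lambda^2/4+R-u=1-\bar u$,
\[
 \dot\xi=-\frac\lambda2\xi+w,\quad
 \dot w=-\frac\lambda2w+(1-\bar u-3s)\xi-X\zeta,\quad
 \dot\zeta=-b\zeta+2\beta X\xi .
\]
Put
\begin{gather*}
 e_1=\frac{w-\omega\xi}{\sqrt{2\omega}},\qquad
 e_2=\frac{w+\omega\xi}{\sqrt{2\omega}},\qquad
 e_3=\frac{\zeta}{\sqrt{2\beta}},\\
 Q=\frac{w^2}{\omega}+\omega\xi^2+\frac{\zeta^2}{2\beta}
 =e_1^2+e_2^2+e_3^2 .
\end{gather*}
Differentiating the first expression for $Q$, we obtain
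\begin{align*}
 \frac12\dot Q={}&-\frac\lambda2(e_1^2+e_2^2)-be_3^2
 +\frac{1+\omega^2-\bar u-3s}{\omega}\,w\xi\\
 &+X\zeta\Big(\xi-\frac w\omega\Big)
 +\frac{\dot\omega}{2\omega}\Big(\omega\xi^2-\frac{w^2}{\omega}\Big).
\end{align*}
Here $2w\xi=e_2^2-e_1^2$, $\ \xi-w/\omega=-\sqrt{2/\omega}\,e_1$ and
$\omega\xi^2-w^2/\omega=-2e_1e_2$. Using $m-\lambda/2=1$ and
$\bar u-(\omega-1)^2=3\tau$, we arrive at
\begin{equation}\label{form}
 \omega\Big(\frac12\dot Q+(m+\dot\vartheta)Q\Big)
 =Ae_1^2+Be_2^2+Ce_3^2-\dot\omega\,e_1e_2-2X\sqrt{\beta\omega}\,e_1e_3,
\end{equation}
where
\[
 A=\frac32\tau+\frac32s+\theta\delta,\qquad
 B=2+\frac\tau2-\frac32s+\theta\delta,\qquad
 C=\nu\omega+\theta\delta .
\]

\bigskip
\noindent\textbf{IV. The form \eqref{form} is nonnegative on $\mathcal A$.}
We have $C>0$, because $\delta\ge-\tau$ and $\theta\tau<\nu\omega$. Three
further estimates are needed.

\smallskip
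(1) By Lemma~\ref{lem:theta},
$qr\ge b(\tau+3)\omega r=\beta\omega\bar s\ge\beta\omega s$, and
\[
 \Big(\frac32\tau+\theta\delta\Big)C
 =\theta^2\delta^2+qr+\tau\Big(\frac32\nu\omega-q\Big)
 \ge\theta^2\delta^2+\beta\omega s .
\]
Therefore
\begin{equation}\label{A1}
 A_1:=A-\frac{\beta\omega s}{C}\ge\frac32s+\frac{\theta^2\delta^2}{C}.
\end{equation}

(2) By \eqref{omegadot} and the lower bound for $\theta$,
\begin{equation}\label{off}
 \frac{|\dot\omega|}{2}\le
 \frac{\tau^2+4\tau+3}{2\tau^2+7\tau+6}\,b\,\theta|\delta|
 \le\frac47\,b\,\theta|\delta| .
\end{equation}

(3) Let $\kappa=b^2/3$. We claim that
\begin{equation}\label{BC}
 B>\kappa C .
\end{equation}
Since $s\le\bar s$, we have $B-\kappa C\ge N$, where
\[
 N=2+\frac\tau2-\frac32\bar s-\kappa\nu\omega+(1-\kappa)\theta\delta .
\]
For fixed $\tau$ this is an affine function of $\bar s$. By \eqref{box} it
is enough to check that $N>0$ at $\bar s=0$ and at $\bar s=2$.

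At $\bar s=0$ we have $\delta=-\tau$. Since $\theta\tau\le1+\tau/2$ and
$b\omega\le3\nu/2$ by \eqref{two},
\[
 N\ge1-\kappa\nu\omega\ge1-\frac{b\nu^2}{2}>\frac13 .
\]
At $\bar s=2$ we have $r(\tau+3)=2\beta/b$. The bound $b\bar u\le2\beta$
gives $r\ge\tau$, that is, $\delta\ge0$. Hence $r(r+3)\ge2\beta/b\ge14$, and
so $r>5/2$. By \eqref{par},
\[
 \kappa\nu<\frac{b^2(2-b)}{3}<\frac5{81}<\frac1{16},\qquad
 (1-\kappa)\theta>\frac{13}{27}>\frac7{16}.
\]
Consequently
\[
 N\ge\frac\tau2-1-\frac{1+\tau}{16}+\frac7{16}(r-\tau)=\frac{7r-17}{16}>0 .
\]
This proves \eqref{BC}.

\smallskip
The right-hand side of \eqref{form} equals
\[
 C\Big(e_3-\frac{X\sqrt{\beta\omega}}{C}\,e_1\Big)^2
 +A_1e_1^2-\dot\omega\,e_1e_2+Be_2^2 .
\]
Here $C>0$ and $B>0$. From \eqref{A1}, \eqref{off} and \eqref{BC} we get
\[
 A_1B-\frac{\dot\omega^2}{4}\ge\frac32sB
 +\Big(\frac13-\frac{16}{49}\Big)b^2\theta^2\delta^2
 =\frac32sB+\frac{b^2\theta^2\delta^2}{147}.
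\]
Thus the form \eqref{form} is nonnegative on $\mathcal A$, and it is
positive definite unless $s=\delta=0$.

\bigskip
\noindent\textbf{V. Conclusion.}
By step IV, the function $e^{2mt+2\vartheta}Q$ does not decrease along
solutions of the linearized system. On the compact set $\mathcal A$ the form
$e^{2\vartheta}Q$ is uniformly equivalent to the square of the Euclidean
norm. Hence, for some $c_0>0$,
\[
 \sigma_3(t,{\rm x})\ge c_0e^{-mt},\qquad t\ge0,\quad {\rm x}\in\mathcal A .
\]
Since $K\subset\mathcal A$, Lemma~\ref{lem:dim} gives \eqref{estimate}.

Now let \eqref{cond} hold, so that $m=\mu$ and $\eta=0$. If $K$ contains the
origin, then the second part of Lemma~\ref{lem:dim}, applied to the
eigenvalue $-\mu$, shows that \eqref{estimate} is an equality. This is
\eqref{formula}.

Suppose that $K$ does not contain the origin. Then $u>0$ on $K$. For
$\eta=0$ the equalities $s=\delta=0$ imply $u=0$, so the form \eqref{form}
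is positive definite at every point of $K$. By compactness it is at least
$\varepsilon\omega Q$ on $K$ for some $\varepsilon\in(0,\mu-\lambda-b)$.
Hence $\sigma_3(t,{\rm x})\ge c_0e^{-(\mu-\varepsilon)t}$ on $K$, and
Lemma~\ref{lem:dim} yields
\[
 \dim_LK\le3-\frac{\lambda+b}{\mu-\varepsilon}<3-\frac{\lambda+b}{\mu}.
\]
Theorem~\ref{th:main} is proved. \qed

\end{document}
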